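\documentclass[letterpaper,12pt]{amsart}

\title{Completion of rank 2 matrices by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introMatrices}{Theorems \ref{thm:skew} and \ref{thm:rect}}
\newtheorem*{introTrees}{Theorem \ref{thm:tree}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Motivated by low-rank matrix completion, Bernstein used tropical geometry to show that a set of entries of a rectangular or skew-symmetric matrix of rank 2 is algebraically independent exactly when its graph has an acyclic orientation without alternating closed trails. We give a short proof of both directions by linear algebra. We insert one parameter into the Jacobian matrix and find the orientation one vertex at a time, using the fact that a nonzero polynomial of degree less than $k$ cannot have $k$ roots. The companion theorem on completion of tree metrics follows.

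\smallskip
\noindent \textbf{MSC Classes:} 05B35, 15A83, 52C25
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that some entries of a matrix are prescribed and the others are to be chosen so that the rank is small. A basic question is which sets of entries can be given generic values without making this impossible. Singer and Cucuringu \cite{SC} brought methods of rigidity theory to low-rank completion, and Kir\'aly, Theran and Tomioka \cite{KTT} studied it through algebraic matroids.

Let $\cals_2^n$ be the variety of complex skew-symmetric $n\times n$ matrices of rank at most $2$, and let $\calm_2^{m\times n}$ be the variety of complex $m\times n$ matrices of rank at most $2$. Their coordinates are indexed by $\binom{[n]}{2}$ and $[m]\times[n]$ respectively. If $V$ is one of these varieties, a set $S$ of coordinates is \emph{independent} in the algebraic matroid $M(V)$ when no nonzero polynomial in those coordinates vanishes on $V$. Equivalently, the projection $V\to\cc^S$ is dominant. We write $G(S)$ for the graph with edge set $S$. Its vertex set is $[n]$ in the first case and the disjoint union of $[m]$ and $[n]$ in the second. These matroids also arise as Kalai's $2$-hyperconnectivity matroid \cite{Kalai,CS} and as the $(2,2)$-bipartite rigidity matroid of Kalai, Nevo and Novik \cite{KNN}.

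Consider a closed walk $v_0,v_1,\dots,v_k=v_0$ in an oriented graph, with $k>0$ and no repeated edge. Vertices may repeat. The walk is an \emph{alternating closed trail} if, for each $i$ modulo $k$, the edges $v_{i-1}v_i$ and $v_iv_{i+1}$ both point toward $v_i$ or both point away from it. Our purpose is to give a simple proof of the following result of Bernstein \cite[Theorems 4.2 and 4.4]{Bernstein}.

\begin{introMatrices}
Let $V$ be $\cals_2^n$ or $\calm_2^{m\times n}$. The independent sets of $M(V)$ are exactly the sets $S$ for which $G(S)$ can be oriented with no directed cycle and no alternating closed trail.
\end{introMatrices}

The original proof uses three results from tropical geometry: tropicalization preserves independence \cite{Yu}, the tropical Grassmannian of lines is the space of trees \cite{SS}, and tropical varieties are balanced. A double induction then moves from an arbitrary tree to a caterpillar. Elementary proofs that the orientation condition is \emph{sufficient} were given by Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL} for bipartite graphs and by Tyomkyn \cite{Tyomkyn} for all graphs. Both isolate a monomial in a determinant. Neither reproves necessity, and Tyomkyn remarks that no combinatorial proof of the full theorem is known. We know of no earlier proof of necessity other than the tropical one.

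The proof below obtains both directions from one lemma, and the only outside result it needs beyond linear algebra is the Jacobian criterion. We attach an indeterminate $t_u$ to each vertex $u$ and insert a parameter $s$ into the Jacobian matrix, in such a way that setting $s=t_u$ orients the remaining edges at $u$ away from $u$. When $k$ vertices remain, every minor has degree less than $k$ in $s$. A nonzero minor therefore survives one of the $k$ available substitutions. After $n$ steps the matrix is the incidence matrix of a bipartite graph.

That bipartite graph is taken from \cite[Proposition 3.4]{Bernstein}, and the passage from skew-symmetric to rectangular matrices also follows \cite{Bernstein}. Our vertex orders play the role of Bernstein's caterpillars. The root count, which replaces the tropical part of his argument, was suggested by the known expansion of logarithmic forms by iterated residues \cite{Szenes}, familiar for points on a line as the Parke--Taylor expansion \cite{ABCPT}. No result from that theory is used.

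Bernstein deduces the matrix theorem from a theorem on tree metrics \cite[Theorem 3.6]{Bernstein}. We recover it by going in the opposite direction.

\begin{introTrees}
Let $S\subseteq\binom{[n]}{2}$. Every assignment of real numbers to the pairs in $S$ extends to a tree metric if and only if $G(S)$ can be oriented with no directed cycle and no alternating closed trail.
\end{introTrees}

Section \ref{sec:jacobian} writes down the Jacobian matrix. Section \ref{sec:orders} computes its rank in terms of vertex orders. Section \ref{sec:matrices} reads off the main theorem. Section \ref{sec:trees}, on which nothing else depends, treats tree metrics.

\section{Completion and Jacobian matrices}\label{sec:jacobian}

We first translate independence into linear algebra, as in \cite{SC,KTT,CS}. Ranks are taken over fields of rational functions, and do not change when the field is enlarged.

\begin{lemma}[Jacobian criterion, see \cite{ER}]\label{lem:criterion}
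Polynomials $q_1,\dots,q_r\in\cc[z_1,\dots,z_N]$ are algebraically independent over $\cc$ if and only if the matrix $(\partial q_i/\partial z_j)$ has rank $r$.
\end{lemma}

Fix $S\subseteq\binom{[n]}{2}$. Take indeterminates $a_1,\dots,a_n,t_1,\dots,t_n$ and put
\[
p_{ij}=a_ia_j(t_j-t_i).
\]
Our matrices have one row for each edge of $G(S)$ and $2n$ columns. We denote the standard basis of row vectors by $e_1,\dots,e_n,f_1,\dots,f_n$, and use the same symbols to label the columns. Let $J$ be the matrix whose row $ij$ is
\[
e_i+e_j+\frac{1}{t_i-t_j}\,f_i+\frac{1}{t_j-t_i}\,f_j .
\]

\begin{lemma}\label{lem:jacobian}
The following are equivalent:
\begin{enumerate}
\item $S$ is independent in $M(\cals_2^n)$;
\item the polynomials $p_{ij}$ with $ij\in S$ and $i<j$ are algebraically independent;
\item the rows of $J$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
By the normal form for alternating bilinear forms, $\cals_2^n$ consists of the matrices $xy^T-yx^T$ with $x,y\in\cc^n$. The substitution $x_i=a_i$, $y_i=a_it_i$ reaches a dense set of pairs $(x,y)$ and turns the $ij$ entry into $p_{ij}$. Hence (1) and (2) are equivalent. In the Jacobian matrix of the $p_{ij}$, divide row $ij$ by $p_{ij}$ and multiply the column of each $a_i$ by $a_i$. The result is $J$, so (2) and (3) are equivalent by Lemma \ref{lem:criterion}.
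\end{proof}

\section{Vertex orders and orientations}\label{sec:orders}

In this section we connect $J$ to the acyclic orientations of $G(S)$. Lemma \ref{lem:step} is the main step, and Proposition \ref{prop:rank} is obtained by iterating it. Lemma \ref{lem:forest} interprets the matrices that remain at the end.

Let $L$ be a list of distinct elements of $[n]$. We partially orient $G(S)$ by going through $L$ in order and directing all edges at the current vertex that are not yet oriented away from it. The edges left unoriented are those with both ends unlisted. We write $Lu$ for the list obtained by appending an unlisted vertex $u$.

\begin{defn}\label{def:A}
Let $s$ be a new indeterminate. The matrix $A_L$ has as its row $ij$
\[
\begin{cases}
e_i+e_j+f_j & \text{if $L$ orients the edge as $i\to j$},\\[6pt]
e_i+e_j+\dfrac{t_i-s}{t_i-t_j}\,f_i+\dfrac{t_j-s}{t_j-t_i}\,f_j & \text{if $L$ leaves the edge unoriented}.
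\end{cases}
\]
Its entries are polynomials in $s$ over the field $\cc(t_1,\dots,t_n)$.
\end{defn}

\begin{lemma}\label{lem:step}
If the set $U$ of vertices not in $L$ is nonempty, then
\[
\rank A_L=\max_{u\in U}\,\rank A_{Lu}.
\]
\end{lemma}
\begin{proof}
Fix a set of rows and an equally large set of columns, and let $D_L(s)$ and $D_{Lu}(s)$ be the corresponding minors of $A_L$ and $A_{Lu}$. It suffices to show that $D_L=0$ if and only if $D_{Lu}=0$ for all $u\in U$.

First, $D_L$ has degree less than $|U|$ in $s$. Indeed, $s$ occurs only in the $|U|$ columns $f_i$ with $i\in U$, and each of these has the form $b_i+sc_i$ with $b_i,c_i$ free of $s$. So the degree is at most $|U|$, and it is smaller if the minor omits one of these columns. If the minor uses them all, the coefficient of $s^{|U|}$ is the determinant obtained by replacing each $b_i+sc_i$ with $c_i$. This determinant is zero because $\sum_{i\in U}c_i=0$: an oriented edge contributes nothing to this sum, and an unoriented edge $ij$ contributes $-1/(t_i-t_j)-1/(t_j-t_i)=0$.

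Second, let $u\in U$. The matrices $A_L$ and $A_{Lu}$ differ only in the rows $uj$ with $j\in U\setminus\{u\}$. At $s=t_u$ such a row of $A_L$ becomes $e_u+e_j+f_j$, which is the corresponding row of $A_{Lu}$. Hence $D_L(t_u)=D_{Lu}(t_u)$. Moreover, the indeterminate $t_u$ does not occur in $A_{Lu}$, so $D_{Lu}(t_u)$ is just $D_{Lu}$ with one variable renamed. Thus $D_L(t_u)=0$ if and only if $D_{Lu}=0$.

A polynomial of degree less than $|U|$ is zero if and only if it vanishes at the $|U|$ distinct points $t_u$, $u\in U$. This proves the lemma.
\end{proof}

\begin{ex}
Let $n=3$ and $S=\{12,23\}$, and follow the minor in columns $f_1,f_2$. For the empty list it is
\[
\frac{(t_1-s)(t_2-s)}{(t_1-t_2)(t_2-t_3)},
\]
which survives only the substitution $s=t_3$. For $L=(3)$ it is $(t_1-s)/(t_1-t_2)$, which survives $s=t_2$. We arrive at the order $(3,2,1)$, the orientation $3\to2\to1$, and the minor $1$.
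\end{ex}

\begin{prop}\label{prop:rank}
The rank of $J$ is the maximum of $\rank A_L$ over all orderings $L$ of $[n]$.
\end{prop}
\begin{proof}
For the empty list, $A_L$ is obtained from $J$ by multiplying each column $f_i$ by $t_i-s$, so it has the same rank as $J$. Now apply Lemma \ref{lem:step} $n$ times.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $L$ be an ordering of $[n]$. The rows of $A_L$ are linearly independent if and only if the orientation given by $L$ has no alternating closed trail.
\end{lemma}
\begin{proof}
Every edge is now oriented. Put $g_j=e_j+f_j$. In the basis $e_1,\dots,e_n,g_1,\dots,g_n$, the row of $i\to j$ is $e_i+g_j$. Let $H$ be the bipartite graph whose vertices are these $2n$ basis vectors, with an edge $e_ig_j$ for each edge $i\to j$ of $G(S)$. The rows are the incidence vectors of the edges of $H$, so they are independent exactly when $H$ is a forest. Indeed, the alternating sum of the rows around a cycle is zero, while any nonempty set of edges of a forest covers some vertex only once.

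Two edges of $G(S)$ meet in $H$ at $e_v$ when both point away from $v$, and at $g_v$ when both point toward $v$. Hence the alternating closed trails of $G(S)$ correspond to the closed trails of $H$. A graph has no closed trail if and only if it is a forest.
\end{proof}

\section{Rank two matrices}\label{sec:matrices}

Both cases of the main theorem now follow.

\begin{thm}\label{thm:skew}
A set $S\subseteq\binom{[n]}{2}$ is independent in $M(\cals_2^n)$ exactly when $G(S)$ can be oriented with no directed cycle and no alternating closed trail.
\end{thm}
\begin{proof}
By Lemma \ref{lem:jacobian} and Proposition \ref{prop:rank}, $S$ is independent if and only if $A_L$ has independent rows for some ordering $L$ of $[n]$. The orientations given by orderings of $[n]$ are precisely the acyclic ones. Lemma \ref{lem:forest} finishes the proof.
\end{proof}

\begin{thm}\label{thm:rect}
A set $S\subseteq[m]\times[n]$ is independent in $M(\calm_2^{m\times n})$ exactly when $G(S)$ can be oriented with no directed cycle and no alternating closed trail.
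\end{thm}
\begin{proof}
Split $x,y\in\cc^{m+n}$ into parts $x',y'\in\cc^m$ and $x'',y''\in\cc^n$. The upper right $m\times n$ block of $xy^T-yx^T$ is $x'(y'')^T-y'(x'')^T$, which ranges over all of $\calm_2^{m\times n}$. Identify $(i,j)\in S$ with the pair $\{i,m+j\}$. Then $\calm_2^{m\times n}$ and $\cals_2^{m+n}$ have the same image in $\cc^S$, and Theorem \ref{thm:skew} applies.
\end{proof}

\begin{rmk}
Section \ref{sec:orders} is valid with any field in place of $\cc$, and shows that the row matroid of $J$ does not depend on the field. The $2$-hyperconnectivity matrix is the Jacobian matrix of the polynomials $x_iy_j-x_jy_i$, and the substitution $x_i=a_i$, $y_i=a_it_i$ has invertible Jacobian matrix in every characteristic. So the same argument recovers the result of \cite{BDGGL,Tyomkyn} that the $2$-hyperconnectivity matroid does not depend on the characteristic.
\end{rmk}

\section{Tree metrics}\label{sec:trees}

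We close by deducing the theorem on tree metrics. The link between trees and valuations used here is that of Speyer and Sturmfels \cite{SS}, and we prove the part that we need. We assume $n\ge3$, the smaller cases being trivial.

Consider a tree with leaf set $[n]$, no vertex of degree two, and real edge weights that are positive on the internal edges. Let $d_{ij}$ be the total weight of the path from $i$ to $j$. As in \cite{Bernstein}, a vector $d\in\rr^{\binom{[n]}{2}}$ obtained in this way is called a \emph{tree metric}. We use two classical facts.

\begin{prop}[Four-point condition, {\cite[Theorem 7.2.6]{SempleSteel}}]\label{prop:fourpoint}
A vector $d\in\rr^{\binom{[n]}{2}}$ is a tree metric if and only if $d_{ij}+d_{kl}\le\max\{d_{ik}+d_{jl},\,d_{il}+d_{jk}\}$ whenever $i,j,k,l$ are distinct.
\end{prop}

The usual statement has positive weights on all edges. The version above follows by adding a large constant to every $d_{ij}$, which changes only the weights of the leaf edges.

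\begin{prop}[{\cite[Chapter XII]{Lang}}]\label{prop:extend}
A real-valued valuation on a field extends to a real-valued valuation on any finite extension of that field.
\end{prop}

\begin{thm}\label{thm:tree}
For $S\subseteq\binom{[n]}{2}$, the following are equivalent:
\begin{enumerate}
\item every vector in $\rr^S$ extends to a tree metric;
\item every vector in some nonempty open subset of $\rr^S$ extends to a tree metric;
\item $G(S)$ can be oriented with no directed cycle and no alternating closed trail.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). By Theorem \ref{thm:skew} and Lemma \ref{lem:jacobian}, condition (3) says that the polynomials $p_{ij}$ with $ij\in S$ and $i<j$ are algebraically independent.

Assume (3) and let $d\in\rr^S$. Enlarge this set of polynomials to a transcendence basis $B$ of $K=\cc(a_1,\dots,a_n,t_1,\dots,t_n)$ over $\cc$. Give $p_{ij}$ the weight $-d_{ij}$ for $ij\in S$, and give the other elements of $B$ weight $0$. Sending a nonzero polynomial in $B$ to the least weight of its monomials defines a valuation on $\cc(B)$. By Proposition \ref{prop:extend} it extends to a valuation $\nu$ on $K$. The numbers $-\nu(p_{ij})$, for $ij\in\binom{[n]}{2}$, extend $d$. They satisfy the four-point condition because
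\[
p_{ij}p_{kl}=p_{ik}p_{jl}-p_{il}p_{jk}.
\]
So (1) holds by Proposition \ref{prop:fourpoint}.

Assume (2). Then there is a tree metric $d$ whose coordinates indexed by $S$ are linearly independent over $\qq$. Root its tree at an internal vertex, and let $h(v)$ be the weight of the path from the root to $v$. For each edge $\varepsilon$, let $\varepsilon^-$ be its end nearer the root, and choose distinct constants $c_\varepsilon\in\cc$. We work in the domain of finite $\cc$-linear combinations of powers $z^\gamma$ with $\gamma\in\rr$, and write $\ord$ for the least exponent of a nonzero element. Substitute
\[
a_i=z^{-h(i)},\qquad t_i=\sum_\varepsilon c_\varepsilon z^{2h(\varepsilon^-)},
\]
where $\varepsilon$ runs over the path from the root to the leaf $i$.

Suppose the paths to distinct leaves $i$ and $j$ separate at the vertex $q$. In $t_j-t_i$ the terms of their common edges cancel. The two edges leaving $q$ give a nonzero multiple of $z^{2h(q)}$. All other terms have larger exponents, since internal edges have positive weight. Hence
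\[
\ord p_{ij}=2h(q)-h(i)-h(j)=-d_{ij}.
\]
By the choice of $d$, distinct monomials in the $p_{ij}$ with $ij\in S$ and $i<j$ have distinct orders. No nontrivial linear combination of them can vanish, so (3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCPT}
N.~Arkani-Hamed, J.~L. Bourjaily, F.~Cachazo, A.~Postnikov, and J.~Trnka,
On-shell structures of MHV amplitudes beyond the planar limit,
\emph{J. High Energy Phys.} 06 (2015), 179.

\bibitem{Bernstein}
D.~I. Bernstein,
Completion of tree metrics and rank 2 matrices,
\emph{Linear Algebra Appl.} 533 (2017), 1--13. arXiv:1612.06797.

\bibitem{BDGGL}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson,
Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes,
arXiv:2405.00778.

\bibitem{CS}
L.~Crespo Ruiz and F.~Santos,
Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic,
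arXiv:2106.08923.

\bibitem{ER}
R.~Ehrenborg and G.-C. Rota,
Apolarity and canonical forms for homogeneous polynomials,
\emph{European J. Combin.} 14 (1993), 157--181.

\bibitem{Kalai}
G.~Kalai,
Hyperconnectivity of graphs,
\emph{Graphs Combin.} 1 (1985), 65--79.

\bibitem{KNN}
G.~Kalai, E.~Nevo, and I.~Novik,
Bipartite rigidity,
\emph{Trans. Amer. Math. Soc.} 368 (2016), 5515--5545.

\bibitem{KTT}
F.~J. Kir\'aly, L.~Theran, and R.~Tomioka,
The algebraic combinatorial approach for low-rank matrix completion,
\emph{J. Mach. Learn. Res.} 16 (2015), 1391--1436.

\bibitem{Lang}
S.~Lang,
\emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{SempleSteel}
C.~Semple and M.~Steel,
\emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{SC}
A.~Singer and M.~Cucuringu,
Uniqueness of low-rank matrix completion by rigidity theory,
\emph{SIAM J. Matrix Anal. Appl.} 31 (2010), 1621--1641.

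\bibitem{SS}
D.~Speyer and B.~Sturmfels,
The tropical Grassmannian,
\emph{Adv. Geom.} 4 (2004), 389--411.

\bibitem{Szenes}
A.~Szenes,
Iterated residues and multiple Bernoulli polynomials,
\emph{Internat. Math. Res. Notices} (1998), no.~18, 937--956.

\bibitem{Tyomkyn}
M.~Tyomkyn,
On plane rigidity matroids,
arXiv:2602.11892.

\bibitem{Yu}
J.~Yu,
Algebraic matroids and set-theoretic realizability of tropical varieties,
\emph{J. Combin. Theory Ser. A} 147 (2017), 41--45.

\end{thebibliography}

\end{document}
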